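\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\allowdisplaybreaks

\title[Wrong Skewness and the Global Maximum]{Wrong Skewness and the Global Maximum of the Likelihood in Stochastic Frontier Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In stochastic frontier analysis, positively skewed least squares residuals are commonly taken to imply that the maximum likelihood estimator is least squares, so that all producers are estimated to be fully efficient. Waldman (1982) proved that least squares is then a local maximum. That it is the global maximum has rested on simulation evidence. We determine the conditional probability that this rule fails in the normal-half-normal model, with vanishing relative error and uniformly over bounded signal-to-noise ratios $\lambda$. Under full efficiency, it is asymptotic to an explicit multiple of $n^{-1/4}$. It has a nondegenerate limit when $\lambda$ is of order $n^{-1/9}$, and it tends to one beyond that scale. For every fixed $\lambda>0$, wrong skewness is asymptotically the work of a single observation, and the maximum likelihood estimator remains consistent conditionally on wrong skewness. The rule also fails with conditional probability tending to one for exponential, gamma and truncated normal inefficiency.
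\end{abstract}

\maketitle

\section{Introduction}

Measures of technical efficiency inform the regulation of utilities, the funding of hospitals and the evaluation of agricultural programs. Many of them come from the stochastic frontier model of \citet{als1977}, in which the regression error is the difference between a normal noise and a half-normal inefficiency term. This error is negatively skewed whenever inefficiency is present.

In a given sample, however, the ordinary least squares (OLS) residuals may be skewed to the right. This is the \textit{wrong skewness} problem. In their Monte Carlo study, \citet{osw1980} found that the maximum likelihood estimator (MLE) then coincided with OLS, with an estimated inefficiency variance equal to zero. \citet{waldman1982} showed that OLS is always a stationary point of the likelihood, and that it is a local maximum when the third moment of the residuals is positive. \citet{hw2020} extended this local analysis to a wider class of distributions. The global statement, which we call the \textit{wrong skewness rule}, has become a working premise of the field. It motivates bootstrap corrections \citep{sw2010} and generalizations of the model \citep{hms2018}; see \citet{pp2024} for a review.

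The rule cannot hold in every sample. We give an elementary counterexample below, based on boundary solutions of a kind that is familiar for the skew-normal distribution \citep{ac1999}. Such examples look nothing like data generated by the model, and they leave the substantive question open. If the model is correct and the residuals have the wrong skewness, how likely is it that OLS maximizes the likelihood?

The existing asymptotic theory answers this question only to first order and at full efficiency, where the information matrix is singular. \citet{lee1993} shows that the MLE of the inefficiency variance is then zero with limiting probability one half, which is also the probability of wrong skewness. Related results are in \citet{rcbr2000}, \citet{chiogna2005} and \citet{hl2014}. In this theory the data enter only through their third moment, so it cannot detect a failure of the rule. Nor does it apply when wrong skewness is a rare event.

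Our contribution is to answer the question for all bounded values of the signal-to-noise ratio $\lambda$. We first show that, near full efficiency, OLS is the maximizer when the residual skewness exceeds a multiple of the excess kurtosis raised to the power $3/2$. We then obtain one formula for the conditional probability that the rule fails. According to this formula, the rule is asymptotically correct if and only if $n\lambda^9\to0$. In particular, for any fixed amount of inefficiency it is asymptotically wrong with probability one. In that case we also find the exact logarithmic rate of the probability of wrong skewness, and we show that wrong skewness does not destroy the consistency of the MLE.

Our proofs use the centered parametrization of \citet{azzalini1985}, the concave reparametrization of \citet{olsen1978}, and a change of measure to the geometric mean of the error density and its mirror image, which is an instance of the tilting of \citet{chernoff1952}. The part played by a single large observation is the phenomenon described by \citet{nagaev1969}.

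Section \ref{sec:model} presents the model and the results. Section \ref{sec:num} discusses their magnitude, and Section \ref{sec:concl} concludes. Proofs are in Appendix \ref{app}.

\section{Wrong Skewness in Stochastic Production Frontiers}\label{sec:model}

\subsection{Model}
We observe
\begin{equation}\label{eq:model}
Y_i=X_i'\beta+V_i-U_i,\qquad i=1,\dots,n,
\end{equation}
where $Y_i$ is log output, $X_i\in\mathbb R^k$ with $k$ fixed, $V_i$ is noise and $U_i\ge0$ is inefficiency.

\begin{assumption}\label{ass}
\begin{itemize}
\item[(i)] The design matrix $X$ is nonrandom, has rank $k$, and its columns span the constant. Its leverages satisfy $X_i'(X'X)^{-1}X_i\le K/n$ for a constant $K$.
\item[(ii)] The variables $V_i\sim N(0,\sigma_V^2)$ and $U_i\sim|N(0,\sigma_U^2)|$ are mutually independent, with $\sigma_V>0$ and $\sigma_U\ge0$.
\end{itemize}
\end{assumption}

Part (i) covers bounded random regressors with a nonsingular second moment matrix, by conditioning. After a linear change of coordinates we may take $X'X=nI_k$, so that $|X_i|^2\le K$. Let $\sigma^2=\sigma_U^2+\sigma_V^2$, $\lambda=\sigma_U/\sigma_V$ and $\theta=(\beta,\sigma^2,\lambda)$. With $\phi$ and $\Phi$ the standard normal pdf and cdf, the log-likelihood is
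\[
\ell_n(\theta)=\sum_{i=1}^n\log\left\{\frac2\sigma\,\phi\Big(\frac{Y_i-X_i'\beta}{\sigma}\Big)\Phi\Big(-\lambda\frac{Y_i-X_i'\beta}{\sigma}\Big)\right\}.
\]
Let $\tilde\beta$ be the OLS estimator, $e_i$ its residuals, $s^2=n^{-1}\sum e_i^2$ and $z_i=e_i/s$. The \textit{OLS point} is $\tilde\theta=(\tilde\beta,s^2,0)$. We write $H_j$ for the monic Hermite polynomials orthogonal under $\phi$, and $b_j=n^{-1}\sum_iH_j(z_i)$. Thus $b_3$ is the skewness of the residuals and $b_4$ is their excess kurtosis. The two events of interest are
\[
W_n=\{b_3>0\},\qquad G_n=\Big\{\ell_n(\tilde\theta)=\sup_\theta\ell_n(\theta)\Big\}.
\]
The wrong skewness rule asserts that $W_n$ implies $G_n$. The probabilities of these events depend on $\theta$ only through $\lambda$.

\begin{remark}
Raise the OLS intercept to just above the largest residual, take $\sigma^2=s^2(1+z_{\max}^2)$ with $z_{\max}=\max_iz_i$, and let $\lambda\to\infty$. This shows that
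\[
\sup_\theta\ell_n(\theta)-\ell_n(\tilde\theta)\ge\frac n2\log\frac4{1+z_{\max}^2}.
\]
Hence $G_n$ fails whenever $z_{\max}<\sqrt3$. In the model with only an intercept, the sample $(0,0,0,1,1)$, repeated any number of times, has $b_3>0$ and $z_{\max}^2=3/2$. Under Assumption \ref{ass}, such short right tails are exponentially unlikely. They play no role in what follows.
\end{remark}

\subsection{The Likelihood near Full Efficiency}
It is convenient to replace $\lambda$ by the mean of inefficiency, measured in standard deviations of the composite error:
\[
r=r(\lambda)=\frac{\sqrt{2/\pi}\,\lambda}{\sqrt{1+(1-2/\pi)\lambda^2}}\in[0,\bar r),\qquad \bar r=(\pi/2-1)^{-1/2}.
\]
The composite error has skewness $-Ar^3$ and excess kurtosis $Br^4$, where $A=(4-\pi)/2$ and $B=2(\pi-3)$. We also let
\[
c_\ast=\frac{(B/6)^{3/2}}{A^2}\approx0.0557,\qquad
L_n(t)=\frac1n\Big[\sup_{\theta:\,r(\lambda)=t}\ell_n(\theta)-\ell_n(\tilde\theta)\Big].
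\]
Our first result is deterministic.

\begin{proposition}\label{prop:local}
Let Assumption \ref{ass}(i) hold and let $M<\infty$. There is $t_0>0$ with the following property. Consider any sequence of samples such that $n^{-1}\sum z_i^{10}\le M$, $n^{-1}\sum X_iH_2(z_i)\to0$ and $b_j\to0$ for $j=3,\dots,6$. Then, uniformly in $0\le t\le t_0$ and for a numerical constant $d$,
\begin{equation}\label{eq:profile}
L_n(t)=-\frac A6b_3t^3+\frac B{24}b_4t^4+d\,b_5t^5-\frac{A^2}{12}\{1+o(1)+O(t)\}t^6.
\end{equation}
Moreover, for each $\epsilon\in(0,1)$ there is $C_\epsilon$ such that, for all large $n$,
\begin{itemize}
\item[(i)] if $b_3<(1-\epsilon)c_\ast(b_4-C_\epsilon b_5^2)_+^{3/2}$, then $L_n(t)>0$ for some $t\le t_0$;
\item[(ii)] if $b_3\ge(1+\epsilon)c_\ast(b_4+C_\epsilon b_5^2)_+^{3/2}$, then $L_n(t)\le0$ for all $t\le t_0$.
\end{itemize}
\end{proposition}

Waldman's condition concerns the first term of \eqref{eq:profile}. When $b_3>0$, the profile likelihood starts by decreasing. If the residuals are also leptokurtic, the second term may lift it above its initial value before the last term takes over. The approximate boundary of $G_n$ is therefore the curve $b_3=c_\ast(b_4)_+^{3/2}$, and not the line $b_3=0$.

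\subsection{The Probability that the Rule Fails}
Let $Z\sim N(0,1)$, let $h=\phi/(1-\Phi)$ be the inverse Mills ratio, and define
\[
\xi_3=Ar^3\sqrt{n/6},\qquad\xi_4=Br^4\sqrt{n/24},\qquad\kappa=384^{1/4}c_\ast\approx0.2464,
\]
\[
\Lambda_n(\lambda)=\kappa\,n^{-1/4}\,h(\xi_3)\,E\big[(Z+\xi_4)_+^{3/2}\big].
\]

\begin{theorem}\label{thm:main}
Let Assumption \ref{ass} hold. For every $\bar\lambda<\infty$,
\[
\sup_{0\le\lambda\le\bar\lambda}\left|\frac{P(G_n^c\mid W_n)}{1-\exp\{-\Lambda_n(\lambda)\}}-1\right|\longrightarrow0 .
\]
In particular,
\begin{itemize}
\item[(i)] if $\lambda=0$, then $n^{1/4}P(G_n^c\mid W_n)\to\kappa\,2^{1/4}\Gamma(5/4)/\pi\approx0.0845$;
\item[(ii)] if $\lambda_n\le\bar\lambda$ and $n\lambda_n^9\to\nu\in[0,\infty]$, then
\[
P(G_n\mid W_n)\to\exp\{-c_1(2/\pi)^{9/2}\nu\},\qquad c_1=\frac{B^3}{6^{5/2}A}.
\]
\end{itemize}
\end{theorem}

Part (i) shows that the rule is asymptotically correct under full efficiency, although its error vanishes slowly. Part (ii) locates its breakdown. The scale $n^{-1/9}$ differs from the scale $n^{-1/6}$ at which inefficiency becomes detectable. The reason is that, when wrong skewness is moderately rare, $b_3$ exceeds zero only by an amount of order $1/(nr^3)$, while $b_4$ stays close to $Br^4$. Proposition \ref{prop:local} compares the first quantity with a multiple of $r^6$.

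\begin{remark}
When $\lambda=0$, expansion \eqref{eq:profile} implies that the likelihood ratio statistic is $O_P(n^{-1/2})$ on $W_n$. The failures in Part (i) thus change the point estimates, but not the limiting distribution of the test of full efficiency in \citet{lee1993}.
\end{remark}

\subsection{Estimation under Wrong Skewness}
For a fixed $\lambda>0$, we can say how wrong skewness arises and where the maximum of the likelihood lies.

\begin{theorem}\label{thm:fixed}
Let Assumption \ref{ass} hold with fixed $\sigma_U,\sigma_V>0$. Then
\begin{itemize}
\item[(i)] $n^{-2/3}\log P(W_n)\to-A^{2/3}\lambda^2/\pi$, whereas $P(G_n)\le Ce^{-cn}$ for some $C,c>0$;
\item[(ii)] conditionally on $W_n$, $n^{-1/3}\max_ie_i\to A^{1/3}E[U_1]$ in probability;
\item[(iii)] conditionally on $W_n$, a global maximizer $\hat\theta$ of $\ell_n$ exists with probability tending to one, and every such maximizer satisfies
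\[
n^{-1}|X(\hat\beta-\beta)|^2+|\hat\sigma^2-\sigma^2|+|\hat\lambda-\lambda|\xrightarrow{p}0 .
\]
\end{itemize}
\end{theorem}

The cube of the residual in Part (ii) offsets the third moment of all the other observations. Its contribution to the log-likelihood is only of order $n^{2/3}$, which is too small to offset their evidence of inefficiency. This argument does not depend on the half-normal distribution, as our last result shows.

\begin{proposition}\label{prop:general}
Let Assumption \ref{ass} hold, except that the $U_i\ge0$ have any fixed common distribution with a positive third cumulant and a finite exponential moment. Define $G_n$ using any parametric family that contains both the true distribution of the data and the normal linear model. Then $P(G_n\mid W_n)\le Ce^{-cn}$ for some $C,c>0$ and all large $n$.
\end{proposition}

The proposition applies to the exponential, gamma and truncated normal specifications.

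\section{Numerical Illustration}\label{sec:num}

Table \ref{tab} evaluates the formula in Theorem \ref{thm:main}. Its entries are values of an asymptotic expression. They are not simulation results, and the theorem does not bound their error at a given sample size.

\begin{table}[h]
\centering
\begin{tabular}{l|ccc}\hline\hline
$n$&$100$&$500$&$1000$\\\hline
$\lambda=0$&0.026&0.018&0.015\\
$\lambda=1$&0.046&0.055&0.067\\\hline\hline
\end{tabular}
\medskip
\caption{\textit{Values of $1-\exp\{-\Lambda_n(\lambda)\}$.}}\label{tab}
\end{table}

The values are small because the half-normal distribution has little excess kurtosis. For the same reason $c_1\approx6.0\times10^{-4}$ is small, so the formula approaches one only where wrong skewness is very rare. This helps to explain why the rule has performed well in simulations. When it fails, however, the estimates can be far from full efficiency. If $b_4=0.5$ and $b_3$ is just above zero, the three leading terms of \eqref{eq:profile} that do not involve $b_5$ are maximized at $t=\{Bb_4/(3A^2)\}^{1/2}\approx0.51$, which corresponds to $\lambda\approx0.69$.

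\section{Conclusions}\label{sec:concl}

Wrong skewness makes OLS a local maximum of the stochastic frontier likelihood. We have shown that, over bounded signal-to-noise ratios, it makes OLS the global maximum with probability tending to one if and only if $n\lambda^9\to0$. With a fixed amount of inefficiency, the global maximum stays near the true parameter even when the skewness is wrong.

The practical implication is that the sign of the third moment should not replace the maximization of the likelihood. For each $\lambda$, the log-likelihood is concave in $(\beta/\sigma,1/\sigma)$, so that a one-dimensional search over the profile likelihood is inexpensive. Our results do not cover unbounded regressors or sequences $\lambda_n\to\infty$. In the latter case, large positive errors become much less likely, and wrong skewness may arise in a different way.

\appendix

\section{Technical derivations}\label{app}

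\subsection{Preliminary results}
By equivariance, we may take $Y_i=\varepsilon_i$, where $\varepsilon_i=V_i-U_i+r$ has mean zero and variance one. Its density is
\[
f_r(x)=\frac2\omega\phi\Big(\frac{x-r}\omega\Big)\Phi\Big(-\lambda\frac{x-r}\omega\Big),\qquad\omega^2=1+r^2,\quad\lambda=\frac{r\sqrt{\pi/2}}{\sqrt{1-(\pi/2-1)r^2}}.
\]
The formula also makes sense for negative $r$, and $f_{-r}(x)=f_r(-x)$. We write $P_r$ for the law of the sample and $E_\phi$ for integration against $\phi$. The letters $C$ and $c$ denote positive constants that do not depend on $n$ or on $r\in[0,r(\bar\lambda)]$. A function of $x$ is $O_\ast(u)$ if it is bounded by $u$ times a fixed polynomial in $|x|$.

Let $S_j=\sum_iH_j(\varepsilon_i)$ and
\[
g=\frac1n\sum X_i\varepsilon_i,\quad v=\frac1n\sum X_iH_2(\varepsilon_i),\quad N=\frac1n\sum X_iX_i'\varepsilon_i,\quad\Delta=|g|+|v|+\|N\|.
\]
The errors are uniformly sub-Gaussian, so Bernstein's inequality gives
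\begin{equation}\label{eq:bern}
P_r(\Delta>u)\le Ce^{-cnu^2},\qquad0\le u\le1.
\end{equation}
Put $\mu_i=X_i'g$ and $\delta=\max_i|\mu_i|+|s-1|$, so that $\varepsilon_i=\mu_i+sz_i$. We have $s^2-1=S_2/n-|g|^2$, and $|S_2|/n\le|v|$ because $X$ spans the constant. For the same reason $\sum e_i=0$, and hence
\[
\sum e_i^3=\sum H_3(\varepsilon_i-\mu_i)=S_3-3ng'v+3ng'Ng-\sum\mu_i^3.
\]
It follows that, on $\{\Delta\le1\}$,
\begin{equation}\label{eq:resid}
\delta\le C\Delta,\qquad\sum e_i^3=S_3+D,\qquad|D|\le Cn|g|\Delta.
\end{equation}

\begin{lemma}\label{lem:exp}
Let $a_t=\log(f_t/\phi)$. For $|t|\le1$ and $x\in\mathbb R$,
\begin{itemize}
\item[(i)] $|\partial_t^j\partial_x^la_t(x)|\le C_{jl}(1+|x|)^{j+2}$ for all $j,l\ge0$;
\item[(ii)] the Taylor polynomial of order six of $t\mapsto a_t$ at zero is
\[
-\frac A6t^3H_3+\frac B{24}t^4H_4+d\,t^5H_5+t^6p_6,
\]
where $p_6$ is an even polynomial of degree at most six with $E_\phi p_6=-A^2/12$;
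\item[(iii)] $|\partial_x^la_t(x)|\le C|t|^j(1+|x|)^{j-l}$ for $j=2,3$ and $0\le l\le j$;
\item[(iv)] $(\log f_t)''\le-1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
With $\zeta=\log(2\Phi)$, and with $\omega$ and $\lambda$ evaluated at $t$,
\[
a_t(x)=\frac{x^2}2-\frac{(x-t)^2}{2\omega^2}-\log\omega+\zeta\Big(-\lambda\frac{x-t}\omega\Big).
\]
The function $\zeta(u)+u^2/2$ is the cumulant generating function of $|Z|$. Its derivatives of order at least two are therefore cumulants of a $N(u,1)$ variable truncated to $(0,\infty)$. This variable is log-concave with variance at most one, so each of these cumulants is bounded in $u$. Hence $\zeta''\le0$, each $\zeta^{(j)}$ with $j\ge2$ is bounded, and $|\zeta'(u)|\le C(1+|u|)$. This proves (i), (iv), and the case $l=j$ of (iii).

The cumulants of $f_t$ of order $j\ge3$ are constant multiples of $t^j$. Thus $\int e^{ux-u^2/2}f_t(x)dx$ is a function of $tu$ alone, and $\int H_jf_t=d_jt^j$ with $d_1=d_2=0$, $d_3=-A$ and $d_4=B$. The Taylor coefficients of $t\mapsto f_t/\phi$ at zero are polynomials in $x$. Integrating against each $H_l\phi$ shows that the $j$th one is $d_jH_j/j!$. Taking logarithms gives (ii), with $p_6=d_6H_6/720-A^2H_3^2/72$. By (i) and (ii), $a_t(0)$, $a_t'(0)$ and $a_t''(0)$ are $O(|t|^3)$. The remaining cases of (iii) follow by integration in $x$.
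\end{proof}

The next lemma is an exponential version of the consistency argument of \citet{wald1949}. We index the model by $(\gamma,\varsigma,t)$, where $Y_i$ has mean $X_i'\gamma$, standard deviation $\varsigma$ and standardized density $f_t$. The true value is $(0,1,r)$.

\begin{lemma}\label{lem:cons}
For $\eta>0$, let $\mathcal B_\eta$ be the event that some parameter at distance at least $\eta$ from $(0,1,r)$ has a likelihood at least as large as those of both the OLS point and the true value. Then $P_r(\mathcal B_\eta)\le C_\eta e^{-c_\eta n}$, uniformly in $r\le r(\bar\lambda)$.
\end{lemma}

\begin{proof}
We adjoin the limit $t=\bar r$, which is a reflected half-normal density. For all $t\in[0,\bar r]$ we have $f_t(x)\le Ce^{-cx^2}$, so
\[
n^{-1}\ell_n\le C-\log\varsigma-c\,(s^2+|\gamma-g|^2)/\varsigma^2.
\]
By \eqref{eq:bern} and \eqref{eq:resid}, we may assume that $\delta\le1/2$. Then $n^{-1}\ell_n(\tilde\theta)\ge-C$, and the parameters in question lie in a fixed compact set.

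Let $p_\vartheta$ be the density of one observation with mean, standard deviation and shape $\vartheta=(m,\varsigma,t)$, ranging over the corresponding compact set. Let $\bar p_{\vartheta,\rho}$ be the supremum of $p_{\vartheta'}$ over $|\vartheta'-\vartheta|\le\rho$. The first three moments identify $\vartheta$. By continuity and compactness, there is therefore $\iota>0$ such that $\int(p_\vartheta f_r)^{1/2}\le e^{-2\iota}$ whenever $|\vartheta-(0,1,r)|\ge\eta/2$. If $\vartheta_j\to\vartheta$ and $\rho_j\to0$, then $\bar p_{\vartheta_j,\rho_j}\to p_\vartheta$ almost everywhere, under a Gaussian envelope. By compactness again, for a small enough $\rho$, the integral $\int(\bar p_{\vartheta,\rho}f_r)^{1/2}$ is always at most $e^{\iota/(4K)}$, and it is at most $e^{-\iota}$ when $|\vartheta-(0,1,r)|\ge\eta/2$.

Cover the parameters in question by a bounded number of balls of radius $\rho/\sqrt K$, with centers at distance at least $\eta$ from the true value. Since $n^{-1}\sum(X_i'\gamma)^2=|\gamma|^2$ and $|X_i|^2\le K$, at least $3n/(4K)$ indices satisfy $|X_i'\gamma|\ge|\gamma|/2$. For these indices, the point $\vartheta_i=(X_i'\gamma,\varsigma,t)$ associated with a center is at distance at least $\eta/2$ from $(0,1,r)$. Markov's inequality, applied to $\prod_i(\bar p_{\vartheta_i,\rho}/f_r)^{1/2}(\varepsilon_i)$, bounds the contribution of each ball by $e^{-\iota n/(2K)}$.
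\end{proof}

\subsection{Proof of Proposition \ref{prop:local}}
Since $X$ spans the constant, $L_n(t)$ is the supremum over $\varrho>0$ and $\gamma\in\mathbb R^k$ of
\[
J(\varrho,\gamma)=\log\varrho+\frac1n\sum_i\{\log f_t(\varrho z_i-X_i'\gamma)-\log\phi(z_i)\}.
\]
We have $X'z=0$, $|z|^2=n$ and $X'X=nI_k$. Lemma \ref{lem:exp}(iv) then shows that the Hessian of $J$ is at most $-I/2$, so that
\[
0\le L_n(t)-J(1,0)\le|\nabla J(1,0)|^2,\qquad\nabla J(1,0)=\frac1n\sum_i\begin{pmatrix}z_i\\-X_i\end{pmatrix}a_t'(z_i).
\]
By Lemma \ref{lem:exp}(i)--(ii), $|a_t'(x)+At^3H_2(x)/2|\le Ct^4(1+|x|)^6$. Since $n^{-1}\sum z_iH_2(z_i)=b_3$, the gradient is $o(1)t^3+O(t^4)$. Next, $J(1,0)=n^{-1}\sum a_t(z_i)$, the Taylor remainder in Lemma \ref{lem:exp}(ii) is at most $Ct^7(1+|x|)^9$, and $n^{-1}\sum p_6(z_i)\to-A^2/12$. This proves \eqref{eq:profile}. We choose $t_0\le1$ so that its $O(t)$ term is at most $1/4$ in absolute value.

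For any $\epsilon'>0$ we have $|d\,b_5t^5|\le\epsilon'A^2t^6/12+C_\epsilon Bb_5^2t^4/24$, with $C_\epsilon$ depending only on $\epsilon'$. Also, for $b\in\mathbb R$ and $u>0$,
\begin{equation}\label{eq:cubic}
\max_{t\ge0}\Big\{\frac B{4A}bt-\frac A2ut^3\Big\}=u^{-1/2}c_\ast b_+^{3/2},
\end{equation}
and the maximum is attained at $t^2=Bb_+/(6A^2u)$. We divide \eqref{eq:profile} by $At^3/6$ and take $\epsilon'$ small relative to $\epsilon$.

For (i), put $b=b_4-C_\epsilon b_5^2$. If $b\le0$, then $b_3<0$ and any small enough $t$ will do. If $b>0$, we use the maximizer in \eqref{eq:cubic} for $u=1+2\epsilon'$, which tends to zero.

For (ii), put $b=b_4+C_\epsilon b_5^2$. Fix $t_1>0$ such that the $O(t)$ term is at most $\epsilon'$ on $[0,t_1]$. On this interval the claim follows from \eqref{eq:cubic} with $u=1-3\epsilon'$. On $[t_1,t_0]$, the term in $t^6$ dominates for large $n$, because $b_3,b_4,b_5\to0$. \qed

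\subsection{Proofs of Theorem \ref{thm:fixed} and Proposition \ref{prop:general}}
Let $m=-E[\varepsilon_1^3]=Ar^3$, and let $\sigma_V$ be expressed in standardized units. Then $m^{2/3}/(2\sigma_V^2)=A^{2/3}\lambda^2/\pi$. Fix a small $\epsilon>0$. On $\{\Delta\le\epsilon\}$, \eqref{eq:resid} gives $|\sum e_i^3-\sum\varepsilon_i^3|\le C_0\epsilon n$ for a constant $C_0$.

\textit{Lower bound.} Put $x_n=\{(m+2\epsilon+C_0\epsilon)n\}^{1/3}$. By Chebyshev's inequality, with probability tending to one, the observations $i\ge2$ satisfy $\sum_{i\ge2}\varepsilon_i^3\ge-(m+\epsilon)n$ and contribute at most $\epsilon/2$ to $\Delta$. If in addition $\varepsilon_1\in[x_n,x_n+2]$, the first observation contributes $O(n^{-1/3})$ to $\Delta$, and $W_n$ occurs. Restricting $U_1$ to a fixed bounded set shows that this last condition has probability at least $\exp\{-(1+o(1))x_n^2/(2\sigma_V^2)\}$. Letting $\epsilon\to0$, we obtain
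\begin{equation}\label{eq:outlier}
\log P_r(W_n)\ge-(1+o(1))\frac{(mn)^{2/3}}{2\sigma_V^2},
\end{equation}
uniformly for $r$ in compact subsets of $(0,\bar r)$.

\textit{Upper bound.} Fix $u>0$. Since $\varepsilon_i\le V_i+r$,
\begin{equation}\label{eq:maxtail}
\log P_r\big(\max_i\varepsilon_i^3>un\big)\le-(1+o(1))\frac{(un)^{2/3}}{2\sigma_V^2}.
\end{equation}
Let $y=(1-\epsilon)(un)^{-1/3}/(2\sigma_V^2)$. If $x^3\le un$, then $yx^3\le(1-\epsilon)x_+^2/(2\sigma_V^2)$. The inequality $e^w\le1+w+w^2e^{w_+}$ therefore gives
\[
E\big[e^{y\min(\varepsilon_1^3,\,un)}\big]\le1-ym+C_\epsilon y^2.
\]
By Markov's inequality and \eqref{eq:bern},
\[
P_r\big(W_n,\ \max_i\varepsilon_i^3\le un\big)\le\exp\{-yn(m-C_0\epsilon)+C_\epsilon ny^2\}+Ce^{-cn\epsilon^2}.
\]
Here $ny^2=O(n^{1/3})$. Letting $\epsilon\to0$ yields
\begin{equation}\label{eq:trunc}
\log P_r\big(W_n,\ \max_i\varepsilon_i^3\le un\big)\le-(1+o(1))\frac{m\,u^{-1/3}n^{2/3}}{2\sigma_V^2}.
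\end{equation}

Taking $u=m$ in \eqref{eq:maxtail} and \eqref{eq:trunc} gives the limit in Part (i). The bound on $P(G_n)$ follows from Lemma \ref{lem:cons}, because $G_n\subset\mathcal B_r$. The probability in \eqref{eq:maxtail} is $o(P_r(W_n))$ for $u>m$, and so is the probability in \eqref{eq:trunc} for $u<m$. Since $\max_i|e_i-\varepsilon_i|\le C$ outside an exponentially unlikely event, Part (ii) follows. Finally, Lemma \ref{lem:cons} and \eqref{eq:outlier} give $P_r(\mathcal B_\eta\mid W_n)\to0$ for every $\eta>0$. For small $\eta$ and outside $\mathcal B_\eta$, the supremum of the likelihood is attained, and only within distance $\eta$ of the true value. This proves Part (iii).

We turn to Proposition \ref{prop:general}, and let $f$ be the density of the standardized error. The proof of \eqref{eq:outlier} is unchanged. It remains to show that $P(G_n)\le Ce^{-cn}$. The density $f$ is bounded, and $\int f^{1/2}<\infty$ because its variance is finite. Thus $\log f(\varepsilon_1)$ has a finite moment generating function near zero. As $f$ is not normal, the maximum entropy property of the normal distribution gives $E\log f(\varepsilon_1)=-\frac12\log(2\pi e)+3\epsilon$ for some $\epsilon>0$. By Chernoff's bound, outside an exponentially unlikely event, the average log-likelihood at the true value exceeds $-\frac12\log(2\pi e)+2\epsilon$. At the OLS point it equals $-\frac12\log(2\pi e)-\log s$, where $s^2=n^{-1}\sum\varepsilon_i^2-|g|^2$. Lower deviations of an average of nonnegative variables are exponentially unlikely, and so are deviations of $g$, by the exponential moment. Hence $-\log s\le\epsilon$ outside an exponentially unlikely event, and the claim follows. \qed

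\subsection{A change of measure}
For $0\le r\le r_0$, where $r_0$ is a small constant, let $a_r^\pm=(a_r\pm a_{-r})/2$. These are the even and odd parts of $a_r$ as a function of $x$. Define
\[
\alpha=\int\{f_r(x)f_r(-x)\}^{1/2}dx,\qquad q=\alpha^{-1}\phi\,e^{a_r^+}.
\]
Let $Q$ be the law under which the $\varepsilon_i$ are independent with the symmetric density $q$. By Lemma \ref{lem:exp}, $a_r^+=Br^4H_4/24+O_\ast(r^6)$ and $|a_r^+(x)|\le Cr^2(1+x^2)$. Hence $q(x)\le Ce^{-x^2/4}$, $\alpha=1+O(r^6)$ and, for each fixed polynomial $p$,
\begin{equation}\label{eq:qmom}
E_Q\,p(\varepsilon_1)=E_\phi p+\frac B{24}r^4E_\phi[pH_4]+O(r^6).
\end{equation}
In particular, $E_QH_2=O(r^6)$ and $E_QH_4=Br^4+O(r^6)$.

Put $\chi=Ar^3/6$, $w=a_r^-+\chi H_3$ and $R=\sum_iw(\varepsilon_i)$. The function $w$ is odd, and
\begin{equation}\label{eq:w}
|w(x)|\le C\min\{r^5(1+|x|)^7,\ r^3(1+|x|)^3\}.
\end{equation}
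Since $f_r=\alpha qe^{a_r^-}$, every event $F$ satisfies
\begin{equation}\label{eq:tilt}
P_r(F)=\alpha^nE_Q\big[e^{-\chi S_3+R}\,\mathbf 1_F\big].
\end{equation}

Consider the centered averages $n^{-1}\sum_ic_i\{p(\varepsilon_i)-E_Qp\}$, where $c_i$ is $1$, an entry of $X_i$ or an entry of $X_iX_i'$, and where $p$ is $x^j$ with $j\le10$ or, if $r>0$, $w/r^5$. Let $\mathcal E$ be the event that all of them are at most $n^{-0.49}$ in absolute value. All moments of the summands are uniformly bounded, so the inequalities of Rosenthal and Markov give $Q(\mathcal E^c)\le Cn^{-2}$. On $\mathcal E$, for large $n$,
\begin{equation}\label{eq:onE}
|D|\le Cn^{0.51}(n^{-0.49}+r^6),\qquad|R|\le n^{0.51}r^5.
\end{equation}

Let $T_3$ and $T_4$ be $S_3$ and $S_4$, centered and scaled to unit variance under $Q$. By symmetry, $E_QS_3=0$ and the two variables are uncorrelated. We use the multivariate Berry--Esseen theorem \citep{bentkus2003}: for a normalized sum of $n$ independent copies of a centered vector with identity covariance, the probability of any convex set differs from its Gaussian value by at most $n^{-1/2}$ times the third absolute moment of the vector and a constant depending on the dimension. For $(T_3,T_4)$ the error is thus $O(n^{-1/2})$, uniformly in $r\le r_0$.

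\subsection{Proof of Theorem \ref{thm:main}}
It is enough to consider sequences $r=r_n$ lying in one of three ranges. Since $h(x)\ge x$ and $E(Z+x)_+^{3/2}\ge x^{3/2}$ for $x\ge0$,
\begin{equation}\label{eq:Lam}
\Lambda_n\ge\kappa n^{-1/4}\xi_3\xi_4^{3/2}=c_1nr^9.
\end{equation}
For $r\ge n^{-2/19}$ we have $nr^9\ge n^{1/19}$. In the second and third ranges, we therefore only need to show that $P_r(G_n)=o(P_r(W_n))$.

\medskip
\noindent\textit{Range 1: $0\le r\le n^{-2/19}$.} We compute $\alpha^{-n}P_r(W_n)$ and $\alpha^{-n}P_r(W_n\setminus G_n)$, and we call an error \textit{negligible} if it is $o(n^{-1/4})$.

We first show that the complement of $\mathcal E$ makes a negligible contribution. Let $\mathcal F=\{\max_i|\varepsilon_i|\le n^{1/5},\ \Delta\le1\}$. Then $P_r(\mathcal F^c)\le Cn\exp(-cn^{2/5})$, while $\alpha^{-n}\le\exp(Cn^{7/19})$. As $7/19<2/5$, the contribution of $\mathcal F^c$ is negligible, and so is that of any $\mathcal B_\eta$. On $W_n\cap\mathcal F$, \eqref{eq:resid} gives $-\chi S_3\le C\chi n\Delta^2$. For $|x|\le n^{1/5}$, \eqref{eq:w} gives $|w(x)|\le o(1)(1+x^2)$. Using that $w$ is odd, we find
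\[
E_Q[e^{4R}\mathbf 1_{\mathcal F}]\le\Big(E_Q\big[\cosh\{4w(\varepsilon_1)\}\mathbf 1\{|\varepsilon_1|\le n^{1/5}\}\big]\Big)^n\le(1+Cr^{10})^n\le C.
\]
Because $|E_Qv|=O(r^6)=o(n^{-1/2})$, the bound \eqref{eq:bern} also holds under $Q$. Since $\chi\to0$, this gives $E_Q[e^{4C\chi n\Delta^2}\mathbf 1_{\mathcal F}]\le C$. By \eqref{eq:tilt} and H\"older's inequality,
\[
\alpha^{-n}P_r(W_n\cap\mathcal F\cap\mathcal E^c)\le CQ(\mathcal E^c)^{1/2}\le C/n.
\]

We next describe the two events on $\mathcal E$. All estimates below are uniform on this event. By \eqref{eq:resid} and \eqref{eq:onE}, $\delta=O(n^{-0.49})$, $D=O(n^{0.02})$ and $R=o(1)$. Thus
\[
e^{-\chi S_3+R}=(1+o(1))e^{-\xi T_3},\qquad\xi=\chi(\operatorname{Var}_QS_3)^{1/2}=(1+o(1))\xi_3=O(n^{7/38}).
\]
We expand $H_j\{(\varepsilon_i-\mu_i)/s\}$ around $(\mu_i,s)=(0,1)$. For $j=4$, the linear terms involve $H_4'=4H_3$ and $xH_4'=4H_4+12H_2$, whose means under $Q$ are $O(r^4)$. Hence $b_4=S_4/n+O\{n^{-0.49}(n^{-0.49}+r^4)\}$. Together with \eqref{eq:qmom} and $T_4=O(n^{0.01})$, this gives
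\begin{gather*}
b_3=(1+o(1))\sqrt{6/n}\,\{T_3+O(n^{-0.48})\},\\
b_4=\sqrt{24/n}\,\{T_4+\xi_4+o(1)\},\qquad b_5=O(n^{-0.49}).
\end{gather*}
The other hypotheses of Proposition \ref{prop:local} hold in the same way, with a fixed $M$.

For large $n$ we have $r\le t_0/2$. Outside $\mathcal B_{t_0/2}$, if a parameter with $t>t_0$ has a larger likelihood than the OLS point, then so does the true value. Hence, outside this event, $G_n$ fails if and only if $L_n(t)>0$ for some $t\le t_0$. Put $\eta_n=n^{-0.4}$ and
\[
u_\epsilon(x)=(1+\epsilon)\kappa n^{-1/4}(x+\xi_4+\epsilon)_+^{3/2},\qquad|\epsilon|<1/2.
\]
For a fixed $\epsilon>0$ and large $n$, Proposition \ref{prop:local} gives, on $\mathcal E$,
\begin{gather*}
\{T_3>\eta_n\}\subset W_n\subset\{T_3>-\eta_n\},\\
\{\eta_n<T_3<u_{-\epsilon}(T_4)-\eta_n\}\subset W_n\setminus G_n\subset\{-\eta_n<T_3<u_\epsilon(T_4)+\eta_n\}\cup\mathcal B_{t_0/2}.
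\end{gather*}

Each of the four regions in $(T_3,T_4)$ is convex or a difference of two nested convex sets, because $u_\epsilon$ is convex. On these regions the weight $e^{-\xi T_3}$ is at most $e^{\xi\eta_n}=1+o(1)$, and its level sets are half-planes. We may therefore drop the restriction to $\mathcal E$, and then replace $(T_3,T_4)$ by independent standard normal variables, with a total error of $O(n^{-1/2})$. Removing $\eta_n$ from the Gaussian integrals is also negligible. The resulting integrals are
\[
I=\int_0^\infty e^{-\xi x}\phi(x)dx,\qquad I_{\pm\epsilon}=E\int_0^{u_{\pm\epsilon}(Z)}e^{-\xi x}\phi(x)dx.
\]
Each is at least $cn^{-1/4}$, since $\xi=o(n^{1/4})$. Consequently,
\[
(1+o(1))\,I_{-\epsilon}/I\le P_r(G_n^c\mid W_n)\le(1+o(1))\,I_\epsilon/I.
\]

Completing the square, we can write, for $\epsilon$ of either sign,
\[
I_\epsilon/I=E\big[1-e^{-\Lambda_n\Xi}\big],\qquad\Xi=\frac1{\Lambda_n}\int_\xi^{\xi+u_\epsilon(Z)}h(x)dx.
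\]
The function $h$ is increasing and $1$-Lipschitz, and all moments of $u_\epsilon(Z)$ tend to zero because $\xi_4=O(n^{3/38})$. Hence
\[
\Xi=(1+\epsilon)\frac{(Z+\xi_4+\epsilon)_+^{3/2}}{E(Z+\xi_4)_+^{3/2}}+o_{L^2}(1).
\]
Along a subsequence on which $\xi_4$ is bounded, $\xi_3=O(n^{1/8})$ and $\Lambda_n\to0$. Then $I_\epsilon/I=\Lambda_n\{E\Xi+o(1)\}$ and $E\Xi=1+O(\epsilon)+o(1)$. Along a subsequence on which $\xi_4\to\infty$, $\Xi\to1+\epsilon$ in $L^2$, and we use the inequality $|e^{-\Lambda}-e^{-\Lambda x}|\le|x-1|(1-e^{-\Lambda})$, which holds for $x\ge0$ by concavity. In both cases,
\[
I_\epsilon/I=\{1+O(\epsilon)+o(1)\}(1-e^{-\Lambda_n}).
\]
Letting $\epsilon\to0$ proves the claim in this range.

\medskip
\noindent\textit{Range 2: $n^{-2/19}\le r\le r_0$.} We first show that
\begin{equation}\label{eq:Wlow}
P_r(W_n)\ge\alpha^n\exp\{-o(nr^9)\}.
\end{equation}
If $r\le n^{-1/13}$, then \eqref{eq:onE} gives $|D|\le Cn^{0.05}$ on $\mathcal E$. The event $\mathcal E\cap\{n^{1/4}<S_3<2n^{1/4}\}$ is thus contained in $W_n$. By the Berry--Esseen theorem, its $Q$-probability is at least $cn^{-1/4}$. On this event, $\chi S_3+|R|\le Cr^3n^{1/4}+r^5n^{0.51}=o(nr^9)$, and \eqref{eq:tilt} gives \eqref{eq:Wlow}.

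If $r>n^{-1/13}$, we use symmetry. The sum $\sum e_i^3$ is an odd polynomial in $(\varepsilon_1,\dots,\varepsilon_n)$. For large $n$ it does not vanish at $(1,0,\dots,0)$, by the bound on the leverages. Hence $Q(W_n)=1/2$. Under $Q$, the exponent in \eqref{eq:tilt} has mean zero and variance $O(nr^6)$. Chebyshev's inequality gives $P_r(W_n)\ge\frac14\alpha^n\exp(-C\sqrt n\,r^3)$, and $\sqrt n\,r^3=o(nr^9)$.

To bound $P_r(G_n)$, we compare the OLS point with a single alternative shape. Put
\[
\tau=\frac{Br^2}{\sqrt6A},\qquad\psi=(r/\tau)^3a_\tau .
\]
By Lemma \ref{lem:exp}, $\psi=-\chi H_3+O_\ast(r^5)$, $|\psi(x)|\le Cr(1+x^2)$ and $|\psi'(x)|\le Cr(1+|x|)$. On $G_n$ we have $\sum a_\tau(z_i)\le nL_n(\tau)\le0$. Therefore, with $E_0$ the expectation under $P_0$,
\begin{equation}\label{eq:chern}
P_r(G_n,\ \delta\le1/2)\le E_0\Big[\mathbf 1\{\delta\le1/2\}\prod_ie^{a_r(\mu_i+sz_i)-\psi(z_i)}\Big].
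\end{equation}

Under $P_0$, the vector $z$ is independent of $(g,s)$. Also, $g\sim N(0,I_k/n)$ and $ns^2$ is an independent chi-square variable with $n-k$ degrees of freedom, so that $P_0(\delta\le1/n)\ge n^{-C}$. If $F_1,\dots,F_n$ are nonrandom positive functions with $|(\log F_i)'(x)|\le C(1+|x|)$, then $\prod F_i(z_i)\le C\prod F_i(\varepsilon_i)$ on $\{\delta\le1/n\}$. By independence,
\[
E_0\prod_iF_i(z_i)\le n^C\prod_iE_\phi F_i .
\]
We apply this bound in \eqref{eq:chern}, conditionally on $(g,s)$, and obtain
\begin{equation}\label{eq:chern2}
P_r(G_n,\ \delta\le1/2)\le n^CE_0\Big[\mathbf 1\{\delta\le1/2\}\prod_i\mathcal K(\mu_i,s)\Big],
\end{equation}
where $\mathcal K(\mu,s)=\int e^{a_r(\mu+sx)-\psi(x)}\phi(x)dx$. All the exponents in the next two computations are bounded by $Cr(1+x^2)$, so their Taylor remainders are integrable when $r_0$ is small.

First, $a_r^--\psi=O_\ast(r^5)$ and $a_r^-$ is odd. Thus
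\[
\mathcal K(0,1)=\alpha E_Qe^{a_r^--\psi}=\alpha\{1-E_Q\psi+O(r^{10})\}.
\]
The even part of $\psi$ is $Br^3\tau H_4/24+r^3\tau^3p_6+O_\ast(r^{11})$. By \eqref{eq:qmom},
\[
E_Q\psi=\frac{B^2}{24}r^7\tau-\frac{A^2}{12}r^3\tau^3+O(r^{11})=c_1r^9+O(r^{11}).
\]

Second, suppose that $|\mu|+|s-1|\le\delta\le1/2$, and let $\varpi(x)=a_r(\mu+sx)-a_r(x)$. By Lemma \ref{lem:exp}(iii),
\[
\varpi(x)=\{\mu+(s-1)x\}a_r'(x)+O_\ast(r^3\delta^2)=O_\ast(r^3\delta).
\]
Up to $O_\ast(r^5)$, the function $a_r'$ is a linear combination of $H_2$ and $H_3$, which are orthogonal to $1$ and $x$. Hence $E_\phi\varpi=O(r^5\delta+r^3\delta^2)$. Since $a_r-\psi=O_\ast(r^4)$,
\[
\mathcal K(\mu,s)-\mathcal K(0,1)=E_\phi\big[(e^\varpi-1)e^{a_r-\psi}\big]=O(r^5\delta+r^3\delta^2).
\]

By \eqref{eq:bern} and \eqref{eq:resid}, there is $\eta>0$ such that $E_0[e^{2\eta n\delta^2}\mathbf 1\{\delta\le1/2\}]\le C$. We have $Cr^5\delta\le\eta\delta^2+C'r^{10}$. For a small enough $r_0$, the two computations therefore give
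\[
\log\mathcal K(\mu_i,s)\le\log\alpha-c_1r^9/2+2\eta\delta^2.
\]
Substituting in \eqref{eq:chern2} and adding $P_r(\delta>1/2)$, we conclude that
\[
P_r(G_n)\le n^C\alpha^n\exp(-c_1nr^9/2)+Ce^{-cn}.
\]
The constant $c$ does not depend on $r_0$, while $\alpha^n\ge\exp(-Cnr_0^6)$. After decreasing $r_0$ if necessary, \eqref{eq:Wlow} shows that both terms are $o(P_r(W_n))$.

\medskip
\noindent\textit{Range 3: $r_0\le r\le r(\bar\lambda)$.} Here $G_n\subset\mathcal B_{r_0}$, so $P_r(G_n)\le Ce^{-cn}$ by Lemma \ref{lem:cons}. By \eqref{eq:outlier}, $P_r(W_n)\ge\exp(-Cn^{2/3})$. This completes the proof of the uniform statement.

\medskip
Part (i) follows from $h(0)=\sqrt{2/\pi}$ and $E[Z_+^{3/2}]=2^{-1/4}\Gamma(5/4)/\sqrt\pi$. For Part (ii), suppose first that $0<\nu<\infty$. Then $\xi_3,\xi_4\to\infty$, the two sides of \eqref{eq:Lam} are asymptotically equivalent, and $r\sim\sqrt{2/\pi}\,\lambda_n$. If $\nu=\infty$, \eqref{eq:Lam} gives $\Lambda_n\to\infty$. If $\nu=0$, then $\Lambda_n\le Cn^{-1/4}(1+\xi_3)(1+\xi_4^{3/2})\to0$. \qed

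\end{document}
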